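\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lettertheo}{Theorem}
\renewcommand{\thelettertheo}{\Alph{lettertheo}}
\newtheorem{lettercor}[lettertheo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbf N}\newcommand{\Z}{\mathbf Z}\newcommand{\R}{\mathbf R}
\newcommand{\ot}{\otimes}\newcommand{\uN}{\underline N}
\newcommand{\sL}{\mathsf l}\newcommand{\sR}{\mathsf r}
\DeclareMathOperator{\fl}{fl}\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\ad}{ad}

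\begin{document}
\title[Finiteness properties of forest-skein groups]
{Finiteness properties of forest-skein groups: beyond finite spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Ore forest-skein category produces four groups $G,G^T,G^V,G^{BV}$ modelled on
$F,T,V$ and the braided Thompson group. Brothier proved that they are of type
$F_\infty$ when the category has a finite spine.
We show that the properties $F_n$ and $FP_n$ always pass from $G$ to the other
three groups. When $G$ is finitely generated, the homological finiteness lengths satisfy
$\fl(G^V)=\fl(G^{BV})=\min\{\fl(G^T),\fl(G)+1\}$, and the gap of one does occur.
In particular, for a finite skein presentation, $G$, $G^V$ and $G^{BV}$ are of type
$F_\infty$ simultaneously. We also give a criterion for type $F_n$ that covers both
finite spines and finite complete rewriting systems.
\end{abstract}
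\maketitle

\section*{Introduction}

We first recall what is known about finiteness properties of forest-skein groups.
We then state our results and say what they leave open.

{\bf Forest-skein groups.}
Brothier introduced in \cite{FS1} categories of coloured binary forests subject to
skein relations. When such a category $\cF$ admits a calculus of fractions it yields
a group $G=G^F$ made of pairs of trees. Adding cyclic permutations, permutations or
braids yields $G^T$, $G^V$ and $G^{BV}$.

{\bf Previous results.}
The finiteness theorem of \cite[Theorem D]{FS1} says that the four groups are of type
$F_\infty$ if $\cF$ has a finite \emph{spine}. For $F$, $V$ and $BV$ it comes from
Thumann's theorem on operad groups \cite{Thumann}, which treats the three cases by
parallel arguments. The remaining case follows from \cite[Theorem C]{FS1}: if $G$ is
of type $F_n$, then so is $G^T$. The simple groups of type $F_\infty$ of Brothier and
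Seelig \cite{FS3,BS} come from this theory. Very small presentations may have an
infinite spine, and may also escape Witzel's method of Garside families \cite{Witzel},
see \cite[Section 7.2]{FS1}. Relations between left vines are treated in \cite{FS2}
by means of wreath products. We know of no earlier general comparison of $G$ with
$G^V$ or $G^{BV}$, or of $G^V$ with $G^{BV}$.

\subsection*{Content of this article}
Write $\fl(\Gamma)\in\N\cup\{\infty\}$ for the supremum of the $n$ such that $\Gamma$
is of type $FP_n$. If $\Gamma$ is finitely presented, one may replace $FP_n$ by $F_n$.
Our main theorem makes no assumption on the spine.

\begin{lettertheo}\label{A}
Let $\cF$ be an Ore forest-skein category.
\begin{enumerate}
\item If $G$ is of type $F_n$ (resp.~$FP_n$), then so are $G^T$, $G^V$ and $G^{BV}$.
\item If $G$ is finitely generated, then
$$\fl(G^V)=\fl(G^{BV})=\min\{\fl(G^T),\ \fl(G)+1\}.$$
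\end{enumerate}
\end{lettertheo}

The group $G$ is finitely generated if $\cF$ has finitely many colours, and finitely
presented if $\cF$ has a finite skein presentation \cite[Theorem A]{FS1}. So, for a
finite skein presentation, $G^V$ is of type $F_n$ if and only if $G^{BV}$ is, and
$$G \text{ is of type } F_\infty\iff G^V \text{ is of type } F_\infty
\iff G^{BV} \text{ is of type } F_\infty.$$

Next we weaken the hypothesis of a finite spine. For a nontrivial forest $f$ let $D(f)$
be the poset of its proper nontrivial rooted subforests.

\begin{lettertheo}\label{B}
Let $\cF$ be an Ore forest-skein category with finitely many colours and let $n\geq1$.
If $D(t)$ is $(n-2)$-connected for all but finitely many trees $t$, then
$G,G^T,G^V,G^{BV}$ are of type $F_n$.
\end{lettertheo}

\begin{lettercor}\label{C}
The four groups of an Ore forest-skein category are of type $F_\infty$ if it has a
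finite spine, or if it is presented by a finite complete rewriting system.
\end{lettercor}

One might expect the four groups always to have the same finiteness properties.
This is false, and Theorem \ref{A} is sharp.

\begin{lettertheo}\label{D}
\begin{enumerate}
\item Let $a\geq1$ and $\varepsilon\in\{0,1\}$. There is an Ore forest-skein category
such that $G$ is of type $F_a$, $\fl(G)=a$ and $\fl(G^V)=\fl(G^{BV})=a+\varepsilon$.
\item There is an Ore forest-skein category such that $G$ is of type $FP_\infty$ and
not finitely presented, while $G^T,G^V,G^{BV}$ are of type $F_\infty$.
\end{enumerate}
\end{lettertheo}

Thus, for finitely generated $G$, all possible values of
$(\fl(G),\fl(G^V),\fl(G^{BV}))$ are determined. The converse of
\cite[Theorem C]{FS1} fails for every $n\geq2$. The second item shows that the
topological form of Theorem \ref{A}(2) needs $G$ to be finitely presented.

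{\bf What remains open.}
We do not know whether $\fl(G^T)$ can exceed $\fl(G)+1$ for finitely generated $G$.
We prove no upper bound when $G$ is not finitely generated. The categories in
Theorem \ref{D} have infinitely many colours.

{\bf Plan.}
Section \ref{s1} fixes notation and Section \ref{s2} treats the group $G$.
In Section \ref{s3} we let $G^X$ act on a poset with stabilisers built from powers of
$G$, which gives Theorem \ref{A}(1), Theorem \ref{B} and Corollary \ref{C}. These two
sections follow Brown's method of filtered posets \cite{Brown87}.
In Section \ref{s4} we encode the first failure of finiteness of $G$ in a module with
two operators $\sL,\sR$, one for each leaf of a caret. In Section \ref{s5} we show
that the other three groups only see the product $\sL\sR$ in that degree, while $G^V$
and $G^{BV}$ see $\sL$ and $\sR$ one degree later. Section \ref{s6} contains the examples.

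\section{Forests, fractions and splittings}\label{s1}

\subsection{Forest-skein categories}
We follow \cite[Sections 1 and 3]{FS1}. A forest-skein category $\cF$ consists of finite
ordered binary forests with coloured interior vertices, modulo relations that identify
trees with the same number of leaves. A forest with $m$ leaves and $k$ roots is a
morphism $m\to k$, and is the same thing as a list $t_1\ot\dots\ot t_k$ of trees.
The product $fg$ is $g$ stacked on top of $f$, and we write $f\leq fg$.
The trivial tree is $I$. The category is \emph{Ore} if it is left-cancellative and any
two trees have an upper bound. We do not assume right-cancellativity.

For $X=F,T,V,BV$ let $\Pi_m$ be respectively the trivial, cyclic, symmetric or braid
group on $m$ strands. A morphism of $\cF^X$ is uniquely of the form $f\pi$ with $f$ a
forest and $\pi\in\Pi_m$. One has $\pi f=f'\pi'$, where $f'$ is $f$ with its trees
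permuted and $\pi'$ is a cabling of $\pi$. If $\cF$ is Ore, then $\cG^X$ denotes the
fraction groupoid of $\cF^X$ and $\cG^X(m,k)$ its set of morphisms $m\to k$.
We set $G^X=\cG^X(1,1)$ and omit the superscript $F$. The tensor product extends to $\cG$.

\subsection{Splittings}
Put $\cO(m)=\cG(m,1)$. The group $G=\cO(1)$ acts simply transitively on $\cO(m)$ from
the left. A \emph{splitting} is a morphism
$$s=(g_1\ot\dots\ot g_k)\pi\in\cG^X(m,k),\qquad g_i\in\cO(m_i),\quad \pi\in\Pi_m.$$
Its \emph{shape} is $(m_1,\dots,m_k;\pi)$. We call it \emph{planar} if $\pi=1$.

\begin{lemma}\label{split}
Splittings are closed under composition, and $s$ determines its shape and the $g_i$.
In particular, the splittings $k\to k$ form a group $W_k=G^k\rtimes\Pi_k$.
\end{lemma}
\begin{proof}
Write $g_i=t_if_i^{-1}$. For $\sigma\in\Pi_k$, the rule for forests gives
$$\sigma(g_1\ot\dots\ot g_k)=(g_{\sigma^{-1}(1)}\ot\dots\ot g_{\sigma^{-1}(k)})\sigma',$$
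where $\sigma'$ is the cabling of $\sigma$ by the $m_i$. This proves the first claim.
If $\pi=fh^{-1}$ with $f,h\in\cF$, then $\pi hu=fu$ in $\cF^X$ for some forest $u$.
So a cabling of $\pi$ is trivial, and $\pi=1$. Hence $s$ determines $\pi$.
Finally, if $\bigotimes t_if_i^{-1}=\bigotimes t'_if_i'^{-1}$, there are forests $u,u'$ with
$(\bigotimes t_i)u=(\bigotimes t'_i)u'$ and $(\bigotimes f_i)u=(\bigotimes f'_i)u'$.
Counting leaves gives $m_i=m_i'$, and comparing trees gives $g_i=g_i'$.
\end{proof}

\subsection{Finiteness properties}
We use the following standard facts \cite{Brown87,Geoghegan}. The properties $F_n$ and
$FP_n$ pass to extensions, to retracts and to commensurable groups. For $n\geq2$, type
$F_n$ means finitely presented and of type $FP_n$. Suppose that $\Gamma$ acts on an
$(n-1)$-connected poset with finitely many orbits of chains, and that the stabilisers of
chains are of type $F_n$ (resp.~$FP_n$). Then so is $\Gamma$. We call this
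\emph{Brown's criterion}. Posets and categories are identified with their nerves.
Attaching cones on $(c-1)$-connected complexes produces a $c$-connected pair.

\section{A criterion for the $F$-version}\label{s2}

\subsection{Forests with small trees}
Let $L_k$ be the category whose objects are the nontrivial forests with $k$ leaves, with
one morphism $f\to gf$ for each forest $g$ composable with $f$. For $1\leq i<k$, the
\emph{gap} $i$ of a forest is \emph{closed} if the leaves $i$ and $i+1$ lie in the same tree.
Given a set $\Omega$ of gaps and $d\geq2$, let $L^d(\Omega)\subset L_k$ be the full
subcategory of forests whose trees have at most $d$ leaves and whose closed gaps lie in $\Omega$.

\begin{lemma}\label{small}
Let $\cF$ be left-cancellative and $c\geq-1$. Then $L^d(\Omega)$ is $c$-connected as soon
as $|\Omega|$ exceeds a constant depending only on $c$ and $d$.
\end{lemma}
\begin{proof}
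We use induction on $c$, the case $c=-1$ being clear. Choose $\Omega_0\subset\Omega$ with
no two consecutive gaps and $|\Omega_0|\geq|\Omega|/2$. Then $L^d(\Omega_0)$ is a join of
$|\Omega_0|$ nonempty sets, so it is $(|\Omega_0|-2)$-connected.

Add the other gaps one at a time, passing from $\Omega'$ to $\Omega'\cup\{e\}$. Sort the
new forests according to the tree $t$ that closes $e$, together with its position, and
add them by increasing size of $t$. Let $\Omega''$ be $\Omega'$ minus the gaps inside or
adjacent to $t$, so that $|\Omega''|\geq|\Omega_0|-d-1$. Let $B$ be $L^d(\Omega'')$ with the
trivial forest adjoined as an initial object $0$. Let $A$ be the category of
factorisations $t=gh$. By left-cancellation it is a poset, with minimum $0$ ($h$ trivial)
and maximum $1$ ($h=t$).

Placing $h$ and a forest of $B$ on the same leaves defines a functor on
$(A\times B)\setminus\{(0,0)\}$. It matches the simplices whose last vertex lies in
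$\{1\}\times B$ bijectively with the new simplices. It sends the other simplices to the part
already built. So this step is a pushout along
$$((A\setminus\{1\})\times B)\setminus\{(0,0)\}\ \subset\ (A\times B)\setminus\{(0,0)\}.$$
These categories are homotopy equivalent to the joins $D(t)*L^d(\Omega'')$ and
$(A\setminus\{0\})*L^d(\Omega'')$. The second is contractible. By induction the first is
$(c-1)$-connected when $\Omega$ is large. Thus every step preserves $c$-connectivity.
\end{proof}

\begin{proposition}\label{Fcrit}
Under the hypotheses of Theorem \ref{B}, the group $G$ is of type $F_n$.
\end{proposition}
\begin{proof}
Consider the category with objects the elements $x\in\cO(k)$, $k\geq1$, and one morphism
$x\to xf$ for each forest $f$ with $k$ roots. It is filtered, by Ore's property and because
two forests that are equal in $\cG$ satisfy $fu=f'u$ for some $u$. Hence it is contractible.
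The group $G$ acts freely on it with quotient $\cF^{\rm op}$, so the nerve of $\cF$ is a $K(G,1)$.

The full subcategory $\cF_k$ on the objects $1,\dots,k$ has a finite nerve. It is obtained
from $\cF_{k-1}$ by attaching a cone on $L_k$. So it suffices to show that $L_k$ is
$(n-1)$-connected for large $k$.

Choose $d\geq2$ such that $D(t)$ is $(n-2)$-connected whenever $t$ has more than $d$ leaves.
Let $\Omega$ be the set of all gaps. Build $L_k$ from $L^d(\Omega)$ by adding the other
forests $f$ by increasing number of carets. By left-cancellation, adding $f$ attaches a cone
on $D(f)$. The poset of rooted subforests of $f$ is the product of those of its trees.
Hence $D(f)$ is an iterated suspension of the join of the $D(t)$, for $t$ a nontrivial tree
of $f$. One of these trees has more than $d$ leaves, so $D(f)$ is $(n-2)$-connected.
Lemma \ref{small} completes the proof.
\end{proof}

\subsection{Spines and rewriting systems}
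A \emph{finite complete rewriting system} is a finite skein presentation whose relations are
oriented $u\to u'$ in such a way that replacing subtrees $u$ by $u'$ always terminates, and
each tree of $\cF$ has a unique irreducible representative. The filtration used below is the
usual one in the Anick--Groves--Squier theory of rewriting, see \cite{Brown92}, and
\cite{DK} for operads.

\begin{proposition}\label{spine}
Let $\cF$ be left-cancellative, with a finite spine or a finite complete rewriting system.
For every $c$, the poset $D(t)$ is $c$-connected for all but finitely many trees $t$.
\end{proposition}
\begin{proof}
The spine contains all carets. By its defining property \cite[Section 3.4]{Thumann}, for each
nontrivial tree $u$ there is a greatest element $\sigma(u)$ of the spine with $\sigma(u)\leq u$.
If $t$ is not in the spine, then $u\geq\sigma(u)\leq\sigma(t)$ contracts $D(t)$.

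Now take a rewriting system whose left sides have at most $\ell$ carets. Fix $R\geq c+2$ and a
tree $t$ with more than $R\ell+1$ carets. A simplex of $D(t)$ is a factorisation of $t$ into at
least two nontrivial forests. Stacking their irreducible representatives gives a representative
$w$ of $t$, which we call the \emph{label} of the simplex. The label of a face is $w$ or is
obtained by rewriting $w$. Order the finitely many representatives of $t$ so that rewriting
decreases them, and filter $D(t)$ by labels.

Let $D(w)$ be computed in the free forest-skein category. It has a minimum, so it is
contractible. The simplices labelled $w$ correspond to the simplices of $D(w)$ with irreducible
factors. The other simplices of $D(w)$ have smaller labels in $D(t)$. They form
$E=\bigcup_oE_o$, where $o$ runs over the occurrences of left sides in $w$, and $E_o$ consists of
the rooted subtrees containing all or none of the carets of $o$. So step $w$ is a pushout along
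$E\subset D(w)$.

At the first step $w$ is irreducible and $E$ is empty. At later steps $E$ is nonempty. An
intersection of at most $R$ of the $E_o$ has a minimum, namely the smallest rooted subtree that
contains the root caret and splits none of these occurrences. This subtree is proper since it has
at most $R\ell+1$ carets. By the nerve theorem \cite[Theorem 10.6]{Bjorner}, $E$ is
$(R-2)$-connected. Hence so is $D(t)$.
\end{proof}

\begin{example}
The category with relations $a_1b_1=b_1a_1$ and $a_1a_1=b_1b_1$ has an infinite spine
\cite[Section 7.2]{FS1}. The rules $b_1a_1\to a_1b_1$ and $b_1b_1\to a_1a_1$ turn each maximal left
vine into $a^j$ or $a^{j-1}b$, according to the parity of its number of $b$-carets. So they form a
complete system, and Corollary \ref{C} applies without the wreath product structure of \cite{FS2}.
\end{example}

\section{A poset for the four versions}\label{s3}

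From now on $\cF$ is Ore. Fix $X$ and set
$$P=P^X=\bigsqcup_{k\geq1}\cG^X(k,1)/W_k.$$
The class $[x]=xW_k$ has \emph{height} $k$. We declare $[x]\leq[xs]$ for every splitting $s$.
This is a partial order, preserved by the left action of $G^X$. It is directed, because
$x^{-1}y=f\pi h^{-1}$ gives $[xf\pi]=[yh]$. Let $P_m$ be the subposet of vertices of height at most $m$.

\subsection{Descending links}
If $[x]$ has height $m$, the vertices below it are the $[xs^{-1}]$. They correspond to the cosets
$W_ks$ of splittings $s:m\to k$. Since $G$ is simply transitive on each $\cO(m_i)$, they also
correspond to shapes modulo $\Pi_k$. Thus the poset $\Lambda_m$ of vertices strictly below $[x]$
does not depend on $\cF$. For $X=V$ it is the poset of faces of a cycle-free chessboard complex \cite{VZ}.

\begin{lemma}\label{links}
The connectivity of $\Lambda_m$ tends to infinity with $m$.
\end{lemma}
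\begin{proof}
For $X=F$ the poset has a minimum if $m\geq2$. For $X=T$ it consists of the nonempty proper subsets
of the $m$ gaps of a cycle, so it is an $(m-2)$-sphere.

Let $X$ be $V$ or $BV$, and let $S_m\subset\Lambda_m$ consist of the shapes with all $m_i\leq2$.
For $V$, this is the poset of faces of the complex of disjoint ordered pairs in $\{1,\dots,m\}$.
For $BV$, it is the poset of faces of the complex of dangling elementary braiges on $m$ strands.
The connectivity of these complexes tends to infinity, by \cite[Section 4]{Brown87} and
\cite[Section 4]{BFMWZ}.

Add the other elements $u$ of $\Lambda_m$ by increasing height. Let $u$ have height $k$. We may
change $x$ in its class so that $u=[xs^{-1}]$ with $s$ planar. By Lemma \ref{split}, the vertices
between $u$ and $[x]$ correspond to the subsets of the set $\Omega$ of $m-k$ gaps closed by $s$.
Such a vertex lies in $S_m$ when its subset is nonempty and has no two consecutive gaps. So adding
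$u$ attaches a cone on $\Lambda_k*L^2(\Omega)$, where $L^2(\Omega)$ is taken in the monochromatic
free category.

Suppose by induction that $\Lambda_k$ is $(c-1)$-connected for $k\geq k_0$. For large $m$ all these
joins are $(c-1)$-connected, by Lemma \ref{small} when $k<k_0$. Moreover $S_m$ is $c$-connected.
Hence so is $\Lambda_m$.
\end{proof}

\subsection{The action}
\begin{proposition}\label{poset}
\begin{enumerate}
\item The connectivity of $P_m$ tends to infinity with $m$. For $X=F$ the same holds for
$P_m\setminus\{[I]\}$.
\item The group $G^X$ has finitely many orbits of chains in $P_m$.
\item A chain whose top vertex $[x]$ has height $k$ has stabiliser $x(G^k\rtimes\Pi')x^{-1}$, where
$\Pi'\subset\Pi_k$ is of type $F_\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The directed poset $P$ is contractible, and it is obtained from $P_m$ by coning off copies of
$\Lambda_j$ with $j>m$. For $X=F$, the poset $P\setminus\{[I]\}$ is also directed, and its descending
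links are the spheres $S^{j-3}$.

(2) Write a chain as $[y]<[ys_1]<\dots<[ys_1\cdots s_p]$. Moving permutations or braids to the right,
we may assume that the $s_j$ are planar. Moving elements of $G$ to the left and absorbing them in $y$,
we may assume that the $s_j$ are forests of right vines of a fixed colour. There are finitely many such
forests in bounded height, and $G^X$ is transitive on the possible $y$ of a given height.

(3) The stabiliser of $[x]$ is $xW_kx^{-1}$, and $G^k$ acts trivially on shapes. So the stabiliser has
the stated form, and $\Pi'$ is finite unless $X=BV$. In that case take $x=ys_1\cdots s_p$ as in (2), with
$y$ of height $j$. Every element of $\Pi'$ fixes the bottom vertex, so it is a cabling of a braid on $j$
strands. Conversely, the cabling of every pure braid fixes the chain. Hence $\Pi'$ contains a pure braid
group with finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1), Theorem \ref{B} and Corollary \ref{C}]
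Theorem \ref{A}(1) is Brown's criterion applied to $P_m$ for large $m$. Together with Proposition
\ref{Fcrit} it gives Theorem \ref{B}. Proposition \ref{spine} then gives Corollary \ref{C}.
\end{proof}

\section{Obstruction modules}\label{s4}

In this section and the next, $n\geq2$ and $G$ is of type $FP_{n-1}$. By Theorem \ref{A}(1) so are all
the $G^X$. In particular these groups are countable.

\subsection{The Bieri--Eckmann obstruction}
We use the criterion of \cite{BE} in the following explicit form. Let $\Gamma$ be a countable group
and $R=\Z\Gamma$. Let $B$ be a nonnegative complex of finitely generated free $R$-modules with
$H_0(B)=C$ and $H_q(B)=0$ for $0<q<n-1$. Since $R^\N\ot_RB=B^\N$, we have $R^\N\ot_RC=C^\N$ and
$\Tor_q^R(R^\N,C)=0$ for $0<q<n-1$. Extending $B_{\leq n-1}$ to a resolution gives
\begin{equation}\label{Ob}
\Ob(C):=\Tor^R_{n-1}(R^\N,C)=\varinjlim_U\,(H_{n-1}(B)/U)^\N,
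\end{equation}
where $U$ runs over the finitely generated submodules. Consider a sequence that enumerates $H_{n-1}(B)$.
It shows that $\Ob(C)=0$ if and only if $H_{n-1}(B)$ is finitely generated, that is, if and only if $C$
is of type $FP_n$.

If $\Gamma$ is of type $FP_{n-1}$, choose such a complex $B_\Gamma$ for $C=\Z$, concentrated in degrees
at most $n-1$, and put $Z_\Gamma=H_{n-1}(B_\Gamma)$. A homomorphism $\theta:\Gamma\to\Gamma'$ lifts to a
chain map and gives a $\theta$-semilinear map $\theta_*:Z_\Gamma\to Z_{\Gamma'}$. Write $\phi\equiv\phi'$
if the image of $\phi-\phi'$ lies in a finitely generated submodule. Two lifts are chain homotopic in a
full resolution, so $\theta_*$ is unique up to $\equiv$. In particular
\begin{equation}\label{funct}
(\theta\theta')_*\equiv\theta_*\theta'_*,\qquad(\ad(g)\theta)_*\equiv g\,\theta_*.
\end{equation}

\subsection{Modules over $\cO$}
\begin{definition}
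An \emph{$\cO$-module} is an abelian group $N$ with an additive map $g:N^m\to N$ for each $g\in\cO(m)$,
such that $I$ acts as the identity and $g(g_1\ot\dots\ot g_m)$ acts by substitution.
\end{definition}

Fix a caret $Y$. Define endomorphisms of $G$ by $\lambda(g)=Y(g\ot I)Y^{-1}$ and $\rho(g)=Y(I\ot g)Y^{-1}$.
Define $x_0\in G$ by the second of the relations
$$Y(g\ot h)=\lambda(g)\rho(h)Y,\qquad Y(Y\ot I)=x_0Y(I\ot Y).$$
These relations and the product of $G$ bring any expression in $G$ and $Y$ to the form $gv$, with $g\in G$
and $v$ a right vine. Every element of $\cO(m)$ has exactly one such form, so we have a presentation of $\cO$.
Write $Y(y,z)=\sL y+\sR z$. Then an $\cO$-module is the same thing as a $G$-module with a $\lambda$-semilinear
map $\sL$ and a $\rho$-semilinear map $\sR$ such that
\begin{equation}\label{rel}
\rho(g)\sL=\sL,\quad\lambda(g)\sR=\sR,\quad\sL\sL=x_0\sL,\quad\sL\sR=x_0\sR\sL,\quad\sR=x_0\sR\sR.
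\end{equation}

\begin{lemma}
Every finitely generated submodule of $Z=Z_G$ lies in a finitely generated submodule $U$ such that $\lambda_*$
and $\rho_*$ induce an $\cO$-module structure on $Z/U$.
\end{lemma}
\begin{proof}
Put $\sL=\lambda_*$ and $\sR=\rho_*$. The images of $\lambda$ and $\rho$ commute, and
$\lambda\lambda=\ad(x_0)\lambda$, $\lambda\rho=\ad(x_0)\rho\lambda$, $\rho=\ad(x_0)\rho\rho$.
By \eqref{funct}, each relation \eqref{rel} holds up to $\equiv$. It suffices to impose them for $g$ in a
finite generating set of $G$. So they all hold modulo a finitely generated submodule $U_0$, which we may
enlarge at will. Let $U$ be generated by $U_0,\sL U_0,\sR U_0,\sL\sR U_0$. It is finitely generated by
semilinearity. The last three relations show that it is stable under $\sL$ and $\sR$.
\end{proof}

We call these quotients $N=Z/U$ the \emph{obstruction modules}. They form a directed system with surjective
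maps, and $G$ is of type $FP_n$ if and only if one of them is zero. By \eqref{funct}, the $i$th component of
$g:N^m\to N$ is induced by a lift of
$$\theta_{g,i}:G\to G,\qquad h\mapsto g(I^{\ot i-1}\ot h\ot I^{\ot m-i})g^{-1}.$$

\subsection{Homology of the poset}
For any $\cO$-module $N$, a splitting $s:m\to k$ gives a map $s:N^m\to N^k$, where $\Pi_m$ permutes the
coordinates. For a vertex of height $k$ set $\uN([x])=xW_k\times_{W_k}N^k$. Its elements are the classes
$[x,y]$, with $[xw,y]=[x,wy]$. The formula $[xs,y]\mapsto[x,sy]$ defines a map $\uN(v)\to\uN(u)$ whenever
$u\leq v$. For a subposet $Q$ of $P$, let $H_*(Q;\uN)$ be the homology of the complex
$$C_p(Q;\uN)=\bigoplus_{v_0<\dots<v_p}\uN(v_p).$$
We write $(v_0<\dots<v_p)\xi$ for the element $\xi$ of the corresponding summand.

\begin{proposition}\label{ss}
Fix $m\geq4$ such that $P_m$ is $(n+1)$-connected.
\begin{enumerate}
\item The group $G^X$ is of type $FP_n$ if and only if $H_0(P_m;\uN)=0$ for some obstruction module $N$.
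\item If $G^X$ is of type $FP_{n+1}$, then every obstruction module $N$ maps onto another one, $N'$, such that
$H_1(P_m;\uN)\to H_1(P_m;\uN')$ is zero.
\item All sufficiently far obstruction modules satisfy $N=\Z G(\sL N+\sR N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R=\Z G^X$ and $C_p=C_p(P_m;\Z)$. By Proposition \ref{poset}, $C_p$ is a finite sum of modules induced from
the trivial modules of groups $\Gamma=G^k\rtimes\Pi'$. Let $B'$ be a resolution of $\Z$ by finitely generated free
$\Z\Pi'$-modules. Then $B_G^{\ot k}\ot B'$ is a complex of finitely generated free $\Z\Gamma$-modules. By the
K\"unneth formula its homology is $\Z$ in degree $0$, zero in degrees $0<q<n-1$, and $Z^k$ in degree $n-1$.
The $i$th summand $Z$ comes from the inclusion of the $i$th factor $G$, and $\Pi'$ permutes the summands.
So \eqref{Ob} gives
$$\Ob(C_p)=\varinjlim_N C_p(P_m;\uN)^\N.$$
A face map comes from an inclusion of stabilisers. It sends each factor $G$ into a factor $G$ by some $\theta_{g,i}$.
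There are finitely many orbits of chains, so in the limit the face maps agree with those of $C_*(P_m;\uN)$.

Consider the spectral sequence $E^1_{pq}=\Tor^R_q(R^\N,C_p)$. It converges to $\Tor^R_{p+q}(R^\N,\Z)$ in degrees at
most $n$. The row $q=0$ is $C_*^\N$, so $E^2_{p0}=0$ for $1\leq p\leq n+1$. The rows $0<q<n-1$ vanish. Therefore the groups
$$E^2_{p,n-1}=\varinjlim_NH_p(P_m;\uN)^\N,\qquad p=0,1,$$
survive. The first is $\Ob(\Z)$. The second is a subquotient of $\Tor^R_n(R^\N,\Z)$, which is zero if $G^X$ is of type
$FP_{n+1}$. Each $H_p(P_m;\uN)$ is countable, and the transition maps on $H_0$ are onto. Applying these formulas to
sequences that enumerate $H_p(P_m;\uN)$ proves (1) and (2).

For (3), run the same argument with $X=F$ and $Q=P^F_j\setminus\{[I]\}$ for large $j$. It shows that
$\Ob(C_0(Q;\Z))\to\Ob(\Z)=\varinjlim N^\N$ is onto. This map is induced by $[g,y]\mapsto g(y)$, where $g\in\cO(k)$ and
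$k\geq2$. Such elements $g(y)$ lie in $\Z G(\sL N+\sR N)$. Apply this to an enumeration of $Z$.
\end{proof}

\section{Comparison of the finiteness lengths}\label{s5}

In this section $X$ is $T$, $V$ or $BV$. Until the last proof, $N$ is an arbitrary $\cO$-module.

\subsection{Spreading a module on the line}
Put $N_k=\cG(1,k)\times_GN$. Its elements are written $g^{-1}y$ with $g\in\cO(k)$ and $y\in N$. Thus $N_1=N$, and
every element of $\cG(k,j)$ induces an isomorphism $N_k\to N_j$. Define additive maps
$\mu:N_{k_1}\oplus\dots\oplus N_{k_p}\to N_{k_1+\dots+k_p}$ by
$$\mu(g_1^{-1}y_1,\dots,g_p^{-1}y_p)=\big(g(g_1\ot\dots\ot g_p)\big)^{-1}g(y_1,\dots,y_p),$$
with $g\in\cO(p)$ arbitrary. The axioms show that $\mu$ is independent of the choices and associative, and that
$\mu(h_1x_1,\dots,h_px_p)=(h_1\ot\dots\ot h_p)\mu(x_1,\dots,x_p)$. In particular, whatever the sizes of the zero entries,
\begin{equation}\label{pad}
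\mu(0,g^{-1}y,0)=0\iff\sL\sR y=0,\qquad\mu(g^{-1}y,0)=0\iff\sL y=0.
\end{equation}

For integers $a<b$ let $N[a,b]$ be a copy of $N_{b-a}$. Padding with zeros maps it to $N[a',b']$ whenever
$[a,b]\subset[a',b']$. Let $M$ be the direct limit and $\tau$ its automorphism given by the unit shift to the right.
Let $M_{\leq a}$ and $M_{\geq a}$ be the subgroups coming from intervals contained in $(-\infty,a]$ and $[a,\infty)$.
Put $M_a=M_{\leq a}\cap M_{\geq a}$.

For $h\in\cG(k,j)$ and $a\in\Z$, the maps
$$I^{\ot p}\ot h\ot I^{\ot q}:N[a-p,a+k+q]\to N[a-p,a+j+q]$$
induce a map $\phi_{h,a}:M\to M$. It is the identity on $M_{\leq a}$ and equals $\tau^{j-k}$ on $M_{\geq a+k}$.

\begin{lemma}\label{shift}
We have $M_0\cap(1-\tau)M=0$.
\end{lemma}
\begin{proof}
Let $x=z-\tau z$ lie in $M_0$. For every $j\geq1$,
$$z=\tau^jz+\sum_{i=0}^{j-1}\tau^ix=\tau^{-j}z-\sum_{i=1}^{j}\tau^{-i}x.$$
Taking $j$ large gives $z\in M_{\geq0}\cap M_{\leq-1}$. So $\phi_{Y^{-1},-1}(z)$ equals both $\tau z$ and $z$.
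Hence $x=0$.
\end{proof}

\subsection{Atoms and words}
Fix a vertex $v=[x_v]$ of height $p$, and call $1,\dots,p$ its \emph{atoms}. If $u=[x_u]\leq v$, then
$x_v=x_u(g_1\ot\dots\ot g_k)\pi$. The atoms that $\pi$ sends to the successive inputs of $g_i$ form a \emph{word}.
Each atom occurs in exactly one of the $k$ words of $u$. The map $[x_u,(y_i)_i]\mapsto(g_i^{-1}y_i)_i$ is an isomorphism
$$\uN(u)\simeq\bigoplus_{w\text{ word of }u}N_{|w|},$$
which does not depend on $x_u$. If $u\leq u'\leq v$, every word of $u$ is a concatenation of words of $u'$, and
$\uN(u')\to\uN(u)$ is given by $\mu$. Since $P$ is directed, any finite computation in $C_*(P;\uN)$ takes place below
one vertex $v$, and can be read on words.

\begin{proposition}\label{H0}
Let $m\geq3$. If $H_0(P_m;\uN)=0$, then $\sL\sR=0$. The converse holds if $N=\Z G(\sL N+\sR N)$.
\end{proposition}
\begin{proof}
Assume that $H_0(P_m;\uN)=0$ and let $y\in N=\uN([I])$. Then $y$ is a boundary below some vertex $v=[g]$ with
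$g\in\cO(p)$. The only word of $[I]$ is $12\cdots p$, and $y$ corresponds to $g^{-1}y\in N[0,p]$. Let $x$ be its image in $M$.
We define two kinds of maps on the $0$-chains below $v$.
\begin{enumerate}
\item Send each $N_{|w|}$ to $M/(1-\tau)M$, by placing $w$ on any interval of length $|w|$.
\item Fix an atom $i$. Send $N_{|w|}$ to zero if $w$ does not contain $i$. Otherwise send it to
$M/(M_{\leq i-1}+M_{\geq i})$, by placing $w$ so that $i$ occupies $[i-1,i]$.
\end{enumerate}
Both are compatible with concatenation. For the second, this is because a subword avoiding $i$ lies on one side of it.
So both vanish on boundaries, and
\begin{equation}\label{two}
x\in(1-\tau)M,\qquad x\in M_{\leq i-1}+M_{\geq i}\quad(1\leq i\leq p).
\end{equation}

We claim that $M_0=0$. Represent $z\in M_0$ by $h^{-1}y\in N[0,k]$, and apply the above to this $y$. Then
$x=\phi_{g^{-1}h,0}(z)$, which equals $z$ because $z\in M_{\leq0}$. So $z\in(1-\tau)M$, and $z=0$ by Lemma \ref{shift}.
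Shifting gives $M_i=0$ for all $i$.

Return to an arbitrary $y$. Write $x=a_i+b_i$ with $a_i\in M_{\leq i-1}$ and $b_i\in M_{\geq i}$. This is possible for
$1\leq i\leq p$ by \eqref{two}. It is also possible for $i=0$ with $a_0=0$, and for $i=p+1$ with $b_{p+1}=0$. Then
$a_{i+1}-a_i=b_i-b_{i+1}$ lies in $M_i=0$. So $x=a_{p+1}=a_0=0$, and $\sL\sR y=0$ by \eqref{pad}.

For the converse, consider $[x,y]$ at a vertex of height $k\geq3$, where $y\in N^k$ has one nonzero coordinate.
Since $\Pi_k$ is transitive on coordinates, we may assume that it is the second. Then $s=Y(Y\ot I)\ot I^{\ot k-3}$
satisfies $sy=0$, so $[x,y]$ is homologous to $[xs^{-1},sy]=0$. Finally, $N=\Z G(\sL N+\sR N)$ shows that every class at
height $k\leq2$ is a sum of classes at height $k+1$.
\end{proof}

\subsection{One degree higher}
With permutations or braids, a word can be extended to the left in two incompatible ways. This produces $1$-cycles.
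We detect them with a cocycle that records one adjacency of atoms. It is a version with coefficients of the familiar
cocycle that records the discontinuities of elements of $V$.

Let $X$ be $V$ or $BV$ and suppose that $\sL\sR=0$. Fix a vertex $v_0=[x]$ of height $4$. Let $s_1=I\ot Y(Y\ot I)$ and
$s_2=s_1\sigma$, where $\sigma\in\Pi_4$ crosses the first two strands. Put $u_j=[xs_j^{-1}]$. For $y\in N$, the element
$\xi=[x,(0,0,y,0)]$ vanishes in both $\uN(u_j)$. So
$$c(y)=(u_1<v_0)\xi-(u_2<v_0)\xi$$
is a cycle. Exchanging left and right gives a second cycle $c'(y)$.

\begin{proposition}\label{H1}
If $c(y)$ is a boundary, then $\sL y=0$. If $c'(y)$ is a boundary, then $\sR y=0$.
\end{proposition}
\begin{proof}
By symmetry we only treat $c(y)$. It bounds below some vertex $v=[x(g_1\ot\dots\ot g_4)]$. Let $w_1,\dots,w_4$ be the
words of $v_0$. The words of $u_1$ are $w_1$ and $w_2w_3w_4$. Those of $u_2$ are $w_2$ and $w_1w_3w_4$. Let $a$ be the last
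atom of $w_2$ and $b$ the first atom of $w_3$. Say that $u\leq v$ is \emph{glued} if one of its words has $ab$ as a factor.
A vertex below a glued vertex is glued.

Let $M^+=\varinjlim_kN[0,k]$. Since $\sL\sR=0$, each $N[j,k]$ with $j\geq1$ maps to zero in $M^+$. We define a map $\omega$
from the $1$-chains below $v$ to $M^+$. If $u$ is glued and $u'$ is not, then $b$ begins a word $w$ of $u'$. We let
$\omega((u<u')\eta)$ be the image in $M^+$ of the $w$-component of $\eta$, viewed in $N[0,|w|]$. In all other cases we put
$\omega((u<u')\eta)=0$.

The boundary of $(u<u'<u'')\eta$ is
$$(u'<u'')\eta-(u<u'')\eta+(u<u')\bar\eta,$$
where $\bar\eta$ is the image of $\eta$ in $\uN(u')$. If $u'$ is glued and $u''$ is not, the first two terms cancel under
$\omega$ and the third gives zero. Suppose that $u$ is glued and $u'$ is not. Then the first term gives zero. The word of $u'$
beginning with $b$ is the word of $u''$ beginning with $b$, followed by words whose components vanish in $M^+$. So the last two
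terms cancel. In the remaining cases all three terms give zero.

Thus $\omega$ vanishes on boundaries. Among $u_1,u_2,v_0$ only $u_1$ is glued, so $\omega(c(y))$ is the image of $g_3^{-1}y$ in
$M^+$. This image is zero, and $\sL y=0$ by \eqref{pad}.
\end{proof}

\begin{theorem}\label{main}
Let $n\geq2$ and assume that $G$ is of type $FP_{n-1}$.
\begin{enumerate}
\item For $X=T,V,BV$, the group $G^X$ is of type $FP_n$ if and only if $\sL\sR=0$ on some obstruction module.
\item If $G^V$ or $G^{BV}$ is of type $FP_{n+1}$, then $G$ is of type $FP_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions $\sL\sR=0$ and $N=\Z G(\sL N+\sR N)$ pass to quotients. So (1) follows from Propositions \ref{ss}(1),
\ref{ss}(3) and \ref{H0}. For (2), we use (1) to choose $N$ satisfying both conditions. By Proposition \ref{ss}(2), all the
cycles $c(y)$ and $c'(y)$ become boundaries in a further obstruction module $N'$. By Proposition \ref{H1}, $\sL=\sR=0$ on $N'$.
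Hence $N'=\Z G(\sL N'+\sR N')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $a=\fl(G)\geq1$. The other three lengths are at least $a$, which settles the case $a=\infty$. Otherwise apply Theorem
\ref{main} with $n=a+1$. By its first item, the three lengths are either all equal to $a$ or all at least $a+1$. By its second
item, $\fl(G^V)$ and $\fl(G^{BV})$ are at most $a+1$.
\end{proof}

\section{A class of examples}\label{s6}

\subsection{General construction}
Our examples are groups of labelled tree diagrams, as studied in \cite{Tanushevski,WZ}. We realise them as forest-skein groups.
Let $K$ be a group and $\alpha$ an endomorphism of $K$. A nontrivial tree of $\cF(K,\alpha)$ is a nontrivial monochromatic tree
whose leaves are labelled by elements of $K$. When a tree $s$ is grafted on a leaf labelled $k$, each label of $s$ is multiplied
on the left by $\alpha^j(k)$. Here $j$ is the number of right edges from the root of $s$ to the leaf in question.

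Every tree is a composite of labelled carets, so this is a forest-skein category with colour set $K^2$. It is left-cancellative.
Two trees can be grown to the same shape, and one more layer of carets makes their labels agree. So $\cF(K,\alpha)$ is Ore.

Let $Y$ be the caret with trivial labels and $Y_k$ the caret labelled $(k,\alpha(k))$. We identify $k\in K$ with $Y_kY^{-1}\in G$.
Labelled trees then take the form $t(k_1\ot\dots\ot k_m)$ with $t$ trivially labelled, and
\begin{equation}\label{clone}
k=\lambda(k)\,\rho(\alpha(k)).
\end{equation}
Reading the leftmost label defines a retraction $G\to K$. The next lemma adapts the argument of \cite[Section 6]{WZ}.

\begin{lemma}\label{label}
For every $c$, the group $G$ acts on a $c$-connected poset with finitely many orbits of chains, whose stabilisers have the form
$xK^jx^{-1}$ with $x\in\cO(j)$. Hence $G$ is of type $F_n$ (resp.~$FP_n$) if and only if $K$ is.
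\end{lemma}
\begin{proof}
Order $\bigsqcup_j\cO(j)/K^j$ by $xK^j\leq xfK^m$, where $f$ is a trivially labelled forest. We have $K^jf\subset fK^m$. So the order
is well defined, and a chain has the same stabiliser as its bottom vertex. The poset is directed, and there are finitely many orbits
of chains of bounded height.

Consider the vertices strictly below a vertex of height $m$. Each is joined to it by a forest $f$. Replace $f$ by the forest formed by
its carets having two leaves of $f$ as children. This is an order-preserving deformation retraction onto the vertices joined by a forest
of single carets. Such a vertex is a nonempty set of pairwise non-consecutive gaps, each decorated by a coset of
$\{(k,\alpha(k))\}$ in $K^2$. These vertices form $L^2(\Omega)$ for a free forest-skein category, with $|\Omega|=m-1$. By Lemma
\ref{small}, the subposets of bounded height are as connected as we wish. Brown's criterion and the retraction give the last claim.
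\end{proof}

\begin{proposition}\label{gain}
Let $n\geq2$ and let $K$ be of type $FP_{n-1}$. Suppose that $Z_K$ is generated by the $\alpha_*^j(U)$, $j\geq0$, for some finitely
generated submodule $U$. Then $G^T,G^V,G^{BV}$ are of type $FP_n$.
\end{proposition}
\begin{proof}
For an obstruction module $N$, let $\iota:Z_K\to N$ be induced by $K\subset G$. If $N$ is far enough, the following hold.
First, $\iota(U)=0$. Second, $\iota=\sL\iota+\sR\iota\alpha_*$, by \eqref{clone} and the K\"unneth formula for $G\times G$.
Third, $\iota(Z_K)$ generates $N$ as an $\cO$-module. This last point is the argument of Proposition \ref{ss}(3), applied to the poset of
Lemma \ref{label}.

Let $N^0=\ker(\sL\sR)$, which is a $G$-submodule. By \eqref{rel},
$$\sL\sR\sL=\lambda(x_0^{-1})x_0\,\sL\sR,\qquad\sL\sR\sR=\lambda(x_0^{-1})\,\sL\sR.$$
So $N^0$ is an $\cO$-submodule, and $\sR y\in N^0$ implies $y\in N^0$. If $\iota z\in N^0$, then
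$\sR\iota\alpha_*z=\iota z-\sL\iota z$ lies in $N^0$, and hence so does $\iota\alpha_*z$. Therefore $\iota(Z_K)\subset N^0$ and $N^0=N$.
We conclude by Theorem \ref{main}(1).
\end{proof}

\subsection{A gap of one in every degree}
\begin{proof}[Proof of Theorem \ref{D}(1)]
Let $\Gamma=\langle u,t\mid tut^{-1}=u^2\rangle$, and let $K\subset\Gamma^{a+1}$ be the kernel of the sum of the $t$-exponents. We study it
by the usual Morse argument \cite{BB}. The universal cover $E$ of the mapping torus of the doubling map of the circle is the product of a tree
with $\R$. It has a height function and a $\Gamma$-equivariant upward semiflow. Each vertex of the tree has one neighbour above and two below.

Let $h$ be the sum of the heights on $E^{a+1}$, and put $E_j=h^{-1}(j)$ for $j\in\Z$. The group $K$ acts freely and cocompactly on $E_j$.
Flowing in the first coordinate retracts $h^{-1}(-\infty,j]$ onto $E_j$. The descending links in the product of trees are $a$-spheres, and
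$E^{a+1}$ is contractible. It follows that $E_j$ is $(a-1)$-connected and that the flow maps $H_a(E_0)$ onto $H_a(E_j)\neq0$ for all $j\geq0$.
Moreover, every class in $H_a(E_0)$ dies for large $j$. Hence $H_a(E_0)$ is not finitely generated over $K$. So $K$ is of type $F_a$ and
$\fl(K)=a$. By Lemma \ref{label} the same holds for $G$, whatever $\alpha$ is.

For $\varepsilon=0$, let $\alpha$ be trivial. Then $G^T$ is the permutational wreath product of $K$ and $T$ over the dyadic points of the circle.
If a wreath product is of type $FP_n$ and its lamp group has infinite abelianisation, then the lamp group is of type $FP_n$ \cite{BCK}.
As $K$ maps onto $\Z^a$, we get $\fl(G^T)=a$. Now apply Theorem \ref{A}.

For $\varepsilon=1$, put $n=a+1$ and take for $Z_K$ the cellular $a$-cycles of $E_0$. The boundaries form a finitely generated submodule $U_0$.
Let $\gamma=(t^{\pm1},1,\dots,1)$ lower $h$ by one, and let $\beta=\ad(\gamma)|_K$ and $\alpha=\beta^{-1}$. Applying $\gamma$ and then the flow gives
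a $\beta$-equivariant map $E_0\to E_0$, whose $j$th power factors through the flow $E_0\to E_j$. Define $\beta_*$ by an equivariant cellular
approximation of this map. Then each $z\in Z_K$ satisfies $\beta_*^jz\in U_0$ for large $j$. By \eqref{funct}, there is a finitely generated
$U\supset U_0$ containing the image of $1-\alpha_*\beta_*$. The identity
$$z=\alpha_*^j\beta_*^jz+\sum_{i=0}^{j-1}\alpha_*^i(1-\alpha_*\beta_*)\beta_*^iz$$
shows that Proposition \ref{gain} applies. So $\fl(G^T)\geq a+1$, and Theorem \ref{A} gives $\fl(G^V)=\fl(G^{BV})=a+1$.
\end{proof}

\subsection{Finite presentability}
\begin{proof}[Proof of Theorem \ref{D}(2)]
Let $L$ be a finite flag complex that is acyclic, aspherical and not contractible. Fix finitely many edge loops that normally generate $\pi_1(L)$.
Let $K$ be Leary's group $G_L(S)$ for $S=\{0,1,2,4,8,\dots\}$. It is generated by the directed edges of $L$, subject to the following relations:
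\begin{itemize}
\item $e\bar e=1$ for opposite edges $e,\bar e$;
\item $e_1e_2e_3=e_1^{-1}e_2^{-1}e_3^{-1}=1$ for directed triangles;
\item $e_1^j\cdots e_p^j=1$ for the chosen loops and all $j\in S$.
\end{itemize}
This group is of type $FP$ and is not finitely presented \cite[Theorems 1.2 and 1.3]{Leary}. The edges of a triangle commute, so $e\mapsto e^2$
defines an endomorphism $\alpha$ of $K$. By Lemma \ref{label} and Theorem \ref{A}(1), the four groups of $\cF(K,\alpha)$ are of type $FP_\infty$,
and $G$ is not finitely presented. It remains to show that $G^X$ is finitely presented for $X\neq F$.

Let $\tilde K$ be the free group on the directed edges, with $\tilde\alpha(e)=e^2$. The kernel $J$ of $\tilde K\to K$ is the normal closure of
$\bigcup_{j\geq0}\tilde\alpha^j(J_0)$ for a finite set $J_0$. The group $\tilde G^X$ of $\cF(\tilde K,\tilde\alpha)$ is finitely presented, by Lemma
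\ref{label} and Theorem \ref{A}(1), and it maps onto $G^X$. The kernel is generated by the elements $\theta_{t,i}(k)$, where $k\in J$ and $t$ is a
trivially labelled tree with at least three leaves. Since $\Pi_m$ is transitive on the leaves, $\theta_{t,i}(k)$ is conjugate to $\lambda\rho(k)$.
By \eqref{clone},
$$\lambda\rho(k)=\lambda\rho\lambda(k)\cdot\lambda\rho\rho(\tilde\alpha(k)),$$
and the two factors are conjugate to $\lambda\rho(k)$ and $\lambda\rho(\tilde\alpha(k))$. So killing $\lambda\rho(k)$ also kills
$\lambda\rho(\tilde\alpha(k))$. Hence the kernel is normally generated by the finite set $\lambda\rho(J_0)$.
\end{proof}

The cycles of Proposition \ref{H1} have no analogue for cyclic permutations, and our examples use infinitely many colours. This leaves two problems.

\begin{question}
Is $\fl(G^T)\leq\fl(G)+1$ whenever $G$ is finitely generated? Can $\fl(G^V)$ differ from $\fl(G)$ for a finite skein presentation?
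\end{question}

\begin{thebibliography}{99}
\bibitem{BCK} L.~Bartholdi, Y.~de Cornulier and D.~Kochloukova, \emph{Homological finiteness properties of wreath products}, Q. J. Math. 66 (2015).
\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997).
\bibitem{BE} R.~Bieri and B.~Eckmann, \emph{Finiteness properties of duality groups}, Comment. Math. Helv. 49 (1974).
\bibitem{Bjorner} A.~Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995.
\bibitem{FS1} A.~Brothier, \emph{Forest-skein groups I: between Vaughan Jones' subfactors and Richard Thompson's groups}, arXiv:2207.03100.
\bibitem{FS2} A.~Brothier, \emph{Forest-skein groups II: construction from homogeneously presented monoids}, arXiv:2212.01993.
\bibitem{FS3} A.~Brothier and R.~Seelig, \emph{Forest-skein groups III: simplicity}, arXiv:2406.09718.
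\bibitem{BS} A.~Brothier and R.~Seelig, \emph{Finitely presented simple groups with no piecewise projective actions}, arXiv:2512.18943.
\bibitem{Brown87} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987).
\bibitem{Brown92} K.~S.~Brown, \emph{The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in Algorithms and Classification in Combinatorial Group Theory, Springer, 1992.
\bibitem{BFMWZ} K.-U.~Bux, M.~Fluch, M.~Marschler, S.~Witzel and M.~Zaremsky, \emph{The braided Thompson's groups are of type $F_\infty$}, J. Reine Angew. Math. 718 (2016).
\bibitem{DK} V.~Dotsenko and A.~Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. 18 (2013).
\bibitem{Geoghegan} R.~Geoghegan, \emph{Topological Methods in Group Theory}, Springer, 2008.
\bibitem{Leary} I.~J.~Leary, \emph{Uncountably many groups of type $FP$}, Proc. Lond. Math. Soc. 117 (2018).
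\bibitem{Tanushevski} S.~Tanushevski, \emph{A new class of generalized Thompson's groups and their normal subgroups}, Comm. Algebra 44 (2016).
\bibitem{Thumann} W.~Thumann, \emph{Operad groups and their finiteness properties}, Adv. Math. 307 (2017).
\bibitem{VZ} S.~Vre\'cica and R.~\v Zivaljevi\'c, \emph{Cycle-free chessboard complexes and symmetric homology of algebras}, European J. Combin. 30 (2009).
\bibitem{Witzel} S.~Witzel, \emph{Classifying spaces from Ore categories with Garside families}, Algebr. Geom. Topol. 19 (2019).
\bibitem{WZ} S.~Witzel and M.~Zaremsky, \emph{Thompson groups for systems of groups, and their finiteness properties}, Groups Geom. Dyn. 12 (2018).
\end{thebibliography}
\end{document}
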